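# Static Proca balls with conserved angular momentum and flux of electric field at equal Proca masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that SU(2) Higgs-Proca theory with a single, Lorentz-invariant Proca mass and no external sources has smooth, time-independent, finite-energy solutions with nonzero conserved angular momentum. The Proca balls with crossed electric and magnetic fields known so far in this theory were found numerically and need either unequal masses or sources. We show that their Noether angular momentum is zero. The new solutions are thin rings with an $n$-fold ripple in the Higgs field. They exist for every positive Higgs self-coupling, every dimensionless vacuum value $v>1$, and all large $n$. Their mass $M$ and radius $L$ grow as $\sqrt n$, and their angular momentum is $J=(\frac12+o(1))ML$. For a range of parameters we obtain a second family, which carries both angular momentum and a flux of electric field through its plane of symmetry.

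## I. Introduction

Two mechanisms are known to give angular momentum to a soliton in flat spacetime. In the first, the fields have time-dependent phases, as in spinning $Q$-balls [1], vortons [2,3], and Proca-Higgs balls with a complex vector field [4]. In the second, the fields are time independent and the angular momentum is tied to a long-range electric field, as in electroweak sphalerons [5]. For many other time-independent solitons there are no-go theorems [3,6].

Dzhunushaliev and Folomeev [7,8] proposed a third possibility. In SU(2) Higgs-Proca theory they found static, axially symmetric Proca balls (*P*-balls) with short-range crossed electric and magnetic fields. Their type A solutions have a nonzero moment of the Poynting vector. Their type B solutions have instead an electric flux through the plane of symmetry.

That work leaves three questions open. First, its evidence is numerical. Second, without sources it finds solutions only when the temporal and spatial components of the vector field have different masses, which breaks Lorentz invariance. Third, the Poynting vector is only part of the momentum density. We show below that the remaining part cancels its moment exactly. Cancellations of this kind are known in other axially symmetric systems [3], most recently in hybrid Proca stars [9].

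In the present paper we settle these questions by giving up axial symmetry. We prove that static *P*-balls with nonzero Noether angular momentum exist at equal masses and without sources. We also obtain solutions with angular momentum and electric flux together. We know of no earlier construction of either kind, numerical or analytic.

We minimize the Higgs energy under two eigenvalue conditions. On a ring of radius $L$, curvature raises the magnetic eigenvalue above the electric one by $L^{-2}$. A short-wavelength ripple in the Higgs field lowers it again, so the two can coincide. Reducing a ring to a planar problem is a standard device (see, e.g., Ref. [10]). The idea of working near a compact set of limiting minimizers, without assuming nondegeneracy, is familiar from Ref. [11]. The effect of the ripple is bounded by an inequality of Exner, Harrell, and Loss [12,13]. Standard elliptic and spectral theory is used as in Ref. [14].

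Section II specifies the theory. Section III gives the equations and states the result. Section IV determines the cross section of the tube, and Sec. V closes the tube into an exact solution. Section VI discusses the results.

## II. SU(2) Higgs-Proca theory

We take the Lagrangian of Ref. [7], with signature $(+,-,-,-)$ and a scalar mass tensor:

$$
\mathcal L=-\frac14F^a_{\mu\nu}F^{a\mu\nu}-\frac{\mu^2}{2}A^a_\nu A^{a\nu}+\frac12D_\nu\phi^aD^\nu\phi^a-\frac\Lambda4(\phi^a\phi^a-v_0^2)^2. \tag{1}
$$

Here $F^a_{\mu\nu}$ is the SU(2) field strength with coupling $g$, and $D_\nu\phi^a=\partial_\nu\phi^a+g\epsilon^{abc}A^b_\nu\phi^c$. There are no external currents. The energy-momentum tensor is

$$
T_{\mu\nu}=-F^a_{\mu\alpha}F^a_\nu{}^{\alpha}+D_\mu\phi^aD_\nu\phi^a-\mu^2A^a_\mu A^a_\nu-g_{\mu\nu}\mathcal L. \tag{2}
$$

We measure length, energy, and angular momentum in units of $1/\mu$, $\mu/g^2$, and $1/g^2$. The remaining parameters are $v=gv_0/\mu$ and $\lambda=\Lambda/g^2$. We assume $\lambda>0$ and $v>1$. The latter is the condition for exponential decay found in Ref. [7].

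## III. The ansatz and equations

Changing the signs of $A^1_\nu$, $A^2_\nu$, and $\phi^3$ is a symmetry of (1), so these fields can consistently be set to zero. For the others we take the time-independent ansatz

$$
A^3_\nu=-\frac\mu g(F,\mathbf A),\qquad \phi^1+i\phi^2=\frac\mu g\Phi,\qquad \Phi=ue^{i\Theta},\quad u>0.
$$

The electric field is $\nabla F$ and the magnetic field is $\mathbf B=\operatorname{curl}\mathbf A$. The field equations become

$$
-\Delta F+(u^2-1)F=0, \tag{3}
$$

$$
-\Delta\mathbf A+(u^2-1)\mathbf A=u^2\nabla\Theta,\qquad \operatorname{div}\mathbf A=0, \tag{4}
$$

$$
-\Delta u+\left[|\mathbf A-\nabla\Theta|^2-F^2+\lambda(u^2-v^2)\right]u=0. \tag{5}
$$

The equation for the phase, $\operatorname{div}[u^2(\mathbf A-\nabla\Theta)]=0$, is the divergence of (4).

In the total energy, the terms quadratic in $F$ and in $(\mathbf A,\Theta)$ integrate to zero by (3) and (4). This leaves

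$$
M=\tfrac12H(u),\qquad H(u)=\int_{\mathbb R^3}\left[|\nabla u|^2+\tfrac\lambda2(u^2-v^2)^2\right]. \tag{6}
$$

By (2) and (4), the momentum density is

$$
\boldsymbol\Pi=\nabla F\times\mathbf B+F\mathbf A-Fu^2(\mathbf A-\nabla\Theta)=\operatorname{curl}(F\mathbf B). \tag{7}
$$

For exponentially decaying $F$, the angular momentum is therefore

$$
\mathbf J=\int\mathbf x\times\boldsymbol\Pi=2\int F\mathbf B. \tag{8}
$$

After a constant color rotation, the solutions of Ref. [7] have this form with $\Theta=0$ and $\mathbf A=A_\varphi(\rho,z)\mathbf e_\varphi$, in cylindrical coordinates $(\rho,\varphi,z)$. Without sources, Eq. (3) gives

$$
\int\rho\,(\nabla F\times\mathbf B)_\varphi=-\int\nabla F\cdot\nabla(\rho A_\varphi)=\int\rho\,(u^2-1)FA_\varphi .
$$

The other two terms in (7) contribute the opposite amount. Unequal masses do not change this. The mass term contains no derivatives, so the Noether charge is the integral of the canonical momenta times the $\varphi$-derivatives of the cylindrical field components, and these derivatives vanish.

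**Theorem.**

**(A)** *Let $v>1$ and $\lambda>0$. For every sufficiently large integer $n$, Eqs. (3)–(5) have a smooth solution on $\mathbb R^3$ with*

$$
F,\ \mathbf A,\ u-v\in H^1,\qquad \nabla\Theta\in L^2,\qquad \inf u>0,\qquad F>0.
$$

*It is invariant under rotation by $2\pi/n$ about the $z$ axis and concentrates near a circle of radius $L_n\asymp\sqrt n$. Its angular momentum is $J_n\mathbf e_z$. With the constant $c_*>0$ defined in (10),*

$$
M_n=(\pi c_*+o(1))\sqrt n,\qquad J_n=\left(\tfrac12+o(1)\right)M_nL_n. \tag{9}
$$

**(B)** *Let $b>0$ and $\lambda=b/v^2$, with $v$ sufficiently large depending on $b$. There is a second family with the same properties, except that $F$ is odd in $z$ and positive for $z>0$, while $u$ is even in $z$. Its electric flux through the plane $z=0$ is finite and positive.*

We treat the two types together.

## IV. Cross section of the flux tube

Let $U\ge0$ be a function of $y=(y_1,y_2)$ with $U-v\in H^1(\mathbb R^2)$. Let $e(U)$ be the bottom of the spectrum of $-\Delta+U^2$. If $e(U)<v^2$, it is a simple eigenvalue, with a positive normalized eigenfunction $\psi_U$. For type B we take $U$ even in $y_2$ and restrict all Schrödinger operators to odd functions. Positivity then refers to $y_2>0$.

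Define

$$
h(U)=\int_{\mathbb R^2}\left[|\nabla U|^2+\tfrac\lambda2(U^2-v^2)^2\right],\qquad \kappa(U)=\max\psi_U^2,
$$

$$
c_*=\inf\left\{\ell h(U)+\frac1{4\ell^3\kappa(U)}:\ e(U)=1,\ \ell>0\right\}. \tag{10}
$$

The constraint set is nonempty, because $e$ varies continuously from $v^2$ to nearly zero as a wide well is deepened. The optimal $\ell$ satisfies $\ell^4=3/(4\kappa h)$. At a minimizer, therefore,

$$
c_*=\tfrac43\ell h=\frac1{\ell^3\kappa}. \tag{11}
$$

Problem (10) amounts to minimizing $h^3/\kappa$. We denote the infima of this ratio for the two types by $\mathcal P_A$ and $\mathcal P_B$. Let $\mathcal M$ be the set of minimizers, translated so that $\psi_U^2$ has a maximum at the origin (type A) or on the line $y_1=0$ (type B).

**Lemma 1.** *Consider type A, or type B with $\mathcal P_B<16\mathcal P_A$. Then $\mathcal M$ is nonempty, bounded in $v+H^2$, and compact in $v+H^1$ and in $L^\infty$. Its elements have a common positive lower bound.*

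*Proof.* If $e(U)=1$, then $-\Delta|\psi_U|\le|\psi_U|$. By Sturm comparison, the circular means of $|\psi_U|$ about any point $y_0$ are at least $|\psi_U(y_0)|J_0(r)$ for $r<j_0$. Here $j_0$ is the first zero of the Bessel function $J_0$. Hence

$$
\kappa(U)\le\kappa_0:=\Big(\int_{|y|<j_0}J_0(|y|)^2\,dy\Big)^{-1}. \tag{12}
$$

Take a minimizing sequence $U_k$, translated as above. By (12), $h(U_k)$ is bounded, so $U_k-v$ is bounded in $H^1$ and $\psi_{U_k}$ is bounded in $H^2$. Since $e(U)\to v^2$ as $h(U)\to0$, the numbers $h(U_k)$ stay away from zero. So do the numbers $\kappa(U_k)$.

Suppose the maximum points stay bounded, and pass to weak limits $U$ and $\psi$. Then $\psi$ is a nonnegative eigenfunction with eigenvalue 1, $\int\psi^2\le1$, and $\max\psi^2\ge\lim\kappa(U_k)>0$. Thus

$$
e(U)=1,\qquad \kappa(U)\ge\lim\kappa(U_k),\qquad h(U)\le\lim h(U_k).
$$

So $U$ is a minimizer and $h(U_k)\to h(U)$, which gives strong convergence in $H^1$.

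For type B the maximum points could escape along the $y_2$ axis. In a frame following one of them, the limit would contain at most half of $h$ and half of $\int\psi^2$. It would be a type A competitor with $h^3/\kappa\le\mathcal P_B/16$, which is excluded. This proves existence and compactness in $H^1$.

Let $U\in\mathcal M$, and let $y_0$ be a maximum point of $\psi_U^2$. Then $U$ also minimizes the differentiable functional $h^3/\psi_U(y_0)^2$ on $\{e=1\}$. The condition $U\ge0$ is immaterial, since $U$ may be replaced by $|U|$. The reduced resolvent of $-\Delta+U^2$ at 1 maps $L^2$ into $H^2\subset C^0$, so its evaluation at $y_0$ is represented by some $Z\in L^2$. First-order perturbation theory gives

$$
-\Delta U+\left[\lambda(U^2-v^2)+c_1Z\psi_U+c_2\psi_U^2\right]U=0.
$$

The norm of $Z$ and the coefficient $c_1$ are bounded on the compact set $\mathcal M$. Testing with $\psi_U^2$ bounds $c_2$. Elliptic estimates now bound $U$ in $L^\infty$, and then $U-v$ in $H^2$. Interpolation gives compactness in $L^\infty$. Each $U$ is positive by Harnack's inequality and tends to $v$ at infinity, so the lower bound is uniform. ∎

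**Lemma 2.** *If $\lambda=b/v^2$ with $b$ fixed, then $\mathcal P_B<16\mathcal P_A$ for large $v$.*

*Proof.* Write $h(vV)=v^2h_b(V)$, where $h_b(V)=\int[|\nabla V|^2+\frac b2(V^2-1)^2]$. Let $C_b$ be the minimum of $h_b$ over functions in $1+H^1$ that vanish for $|y|\le j_0$. By symmetrization and the maximum principle, it is attained at a radial $V_0$ with $0<V_0<1$ outside this disk.

Let $e(U)=1$ for type A, and put $\Omega=\{U<\sqrt v\}$. Then $\int|\nabla\psi_U|^2\le1$ and $\int_{\Omega^c}\psi_U^2\le1/v$. The function $(\psi_U-v^{-1/4})_+$ is supported on a set of area at most $|\Omega|+v^{-1/2}$. If $|\Omega|$ stays bounded, its norm tends to 1 as $v\to\infty$. The Faber-Krahn inequality therefore gives $|\Omega|\ge\pi j_0^2-o(1)$.

The function $(U-\sqrt v)_+/(v-\sqrt v)$ vanishes on $\Omega$, and its energy $h_b$ is at most $(1+o(1))h(U)/v^2$. Symmetrization and a dilation by $1+o(1)$ give $h(U)/v^2\ge C_b-o(1)$. Together with (12), this yields

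$$
\liminf v^{-6}\mathcal P_A\ge C_b^3/\kappa_0.
$$

For type B put $V(y)=V_0(y_1,|y_2|-2j_0)$. It vanishes exactly on two disjoint disks, and $h_b(V)<2C_b$. As $v\to\infty$, the eigenvalue $e(vV(\cdot/r))$ tends to the Dirichlet eigenvalue $r^{-2}$. We can thus choose $r\to1$ so that $e=1$. The eigenfunctions converge in $L^2$ to the odd ground state of the two disks, so $\liminf\kappa\ge\kappa_0/2$. Consequently

$$
\limsup v^{-6}\mathcal P_B\le 2h_b(V)^3/\kappa_0<16C_b^3/\kappa_0. \qquad ∎
$$

## V. Finite flux tube solutions

### A. Symmetry and boundary conditions

We require $u$ and $F$ to be even under reflection in the planes $\varphi=\pi j/n$. Phases and vector fields are required to be odd. For a vector field this means that its $\varphi$-component is even and its other two components are odd. For type B we also require that, under $z\to-z$, the functions $u,A_z$ are even and $F,\Theta,A_\rho,A_\varphi$ are odd. We call all such fields *symmetric*.

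A bar denotes the average over $\varphi$, taken in cylindrical components, and a tilde denotes the remainder. This splitting is orthogonal in $L^2$ and $H^1$, and it commutes with $\Delta$ and div. The average of a symmetric phase vanishes. The average of a symmetric vector field is parallel to $\mathbf e_\varphi$.

Put $w=u^2$ and define

$$
e_0(u)=\inf\operatorname{spec}(-\Delta+w),\qquad
e_1(u)=\inf\frac{\int(|\nabla\mathbf a|^2+w|\mathbf a-\nabla\theta|^2)}{\int|\mathbf a|^2}.
$$

The second infimum is over symmetric $\mathbf a\in H^1$ with $\operatorname{div}\mathbf a=0$ and symmetric $\theta\in\dot H^1$. Minimizers $f$ and $(\mathbf a,\theta)$ satisfy

$$
(-\Delta+w-e_0)f=0,\qquad \operatorname{div}[w(\mathbf a-\nabla\theta)]=0,\qquad (-\Delta+w-e_1)\mathbf a=w\nabla\theta. \tag{13}
$$

No multiplier for $\operatorname{div}\mathbf a=0$ appears. Indeed, the residual of the last equation is orthogonal to divergence-free fields and is itself divergence free. Thus (3) and (4) hold when $e_0=e_1=1$.

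**The admissible class.** Set $\varepsilon=n^{-1/2}$. Choose $[\ell_-,\ell_+]\subset(0,\infty)$ with the optimal $\ell$ of every $U\in\mathcal M$ in its interior. For $\varepsilon L\in[\ell_-,\ell_+]$ put $y=(\rho-L,z)$. Let $\chi_L=\chi(|y|/L)$ be a smooth cutoff, equal to 1 for $|y|\le L/8$ and to 0 for $|y|\ge L/4$. Define

$$
U^L=v+\chi_L(U-v),\qquad
\mathcal N(U,L)=\{u\in v+H^1(\mathbb R^3)\text{ symmetric}:\ |u-U^L|\le\eta\}.
$$

Let $\mathcal N_n$ be the union of these sets over $U\in\mathcal M$ and the allowed $L$. The number $\eta>0$ is small and fixed, and $n$ is then taken large. Constants are independent of $n$, and in expressions $C\eta$ they are also independent of $\eta$. We call a quantity *negligible* if it is $O(e^{-cL})$.

Every $u\in\mathcal N(U,L)$ lies between two fixed positive constants and satisfies $|\tilde w|\le C\eta$. Moreover, $|w-v^2|\le C\eta$ outside a fixed disk $|y|\le R$.

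From now on $\langle\cdot,\cdot\rangle$, $\|\cdot\|$, and $\|\cdot\|_1$ denote the $L^2$ product, the $L^2$ norm, and the $H^1$ norm per unit length, that is, with the measure $d^3x/(2\pi L)$. Let $T$ be the solid torus $|y|<L/2$. The Cartesian components of a symmetric $\tilde X$ have angular frequencies at least $n-1$, so

$$
\|\tilde X\|_T\le C\varepsilon\|\nabla\tilde X\|_T. \tag{14}
$$

A unit ball meeting $T$ has at least $cL$ disjoint copies under the symmetry group. Hence the ordinary $L^2$ norm of a symmetric field $X$ on such a ball is at most $C\|X\|$.

**The approximate eigenfunction.** Let $W(y)=\bar w$ for $|y|<L/2$ and $W=v^2$ elsewhere. Let $E$ and $P$ be the ground-state energy and the normalized ground state of $-\Delta_y+W$ on $\mathbb R^2$. Since $|W-U^2|\le C\eta$, we have $|E-1|\le C\eta$, and the spectral gap above $E$ is bounded below independently of $\eta$ and $n$.

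The functions $P$ are bounded in $H^2$. By comparison, $|P|+|\nabla P|\le Ce^{-\sigma|y|}$ with $\sigma=\frac12\sqrt{v^2-1}$. In particular, $\max P^2\ge\kappa_->0$ uniformly. Let $p$ be the normalization of $\chi_L(L/\rho)^{1/2}P$, and put $\mathbf p=p\,\mathbf e_\varphi$. Up to negligible terms,

$$
(-\Delta+\bar w-E)p=-\frac{p}{4\rho^2},\qquad (-\Delta+\bar w-E)\mathbf p=\frac{3\mathbf p}{4\rho^2}. \tag{15}
$$

**The phase.** For a symmetric divergence-free field $X$, let $\theta_X$ minimize $\|u(X-\nabla\theta)\|$. Then $\operatorname{div}(w\nabla\theta_X)=\operatorname{div}X'$, where one may take either

$$
X'=(w-v^2)X\qquad\text{or}\qquad X'=\tilde w\bar X+(w-v^2)\tilde X.
$$

Put $\omega=\exp(\sigma\min\{|y|,L/2\})$. Testing with $\theta_X$ and with $\omega^2\theta_X$ gives

$$
\|\nabla\theta_X\|\le C\|X'\|,\qquad \|\omega\nabla\theta_X\|\le C\|\omega X'\|. \tag{16}
$$

The terms containing $\nabla\omega$ are supported in $T$. They are absorbed by applying the inequality behind (14) on each circle. The constants in (16) do not depend on $\eta$.

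**Existence and semicontinuity.** Fix $m\in(1,v^2)$. For small $\eta$ we have $w\ge m$ outside a compact set, while (15) gives $e_0,e_1\le1+C\eta<m$. Hence $e_0$ is a simple isolated eigenvalue with a symmetric eigenfunction.

For fixed $n$, let $u_k\to u$ almost everywhere in $\mathcal N_n$. Fixed trial functions show that $e_0(u)\ge\limsup e_0(u_k)$. Next, take normalized pairs $(\mathbf a_k,\theta_k)$ whose quotients tend to $e=\liminf e_1(u_k)$. Since $\int\mathbf a_k\cdot\nabla\theta_k=0$,

$$
\int\left[|\nabla\mathbf a_k|^2+(m-e)|\mathbf a_k|^2+m|\nabla\theta_k|^2+(w_k-m)|\mathbf a_k-\nabla\theta_k|^2\right]\to0.
$$

On the compact set, the integral of $(w_k-m)(|\mathbf a_k|^2-2\mathbf a_k\cdot\nabla\theta_k)$ converges along a subsequence by Rellich's theorem. All remaining terms are nonnegative and weakly lower semicontinuous. The weak limit of $\mathbf a_k$ cannot vanish, since that would force $\int|\mathbf a_k|^2\to0$. The limit pair therefore has quotient at most $e$. Thus $e_1$ is lower semicontinuous, and taking $u_k=u$ shows that it is attained.

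### B. Asymptotic behavior of the eigenvalues

Define $\Gamma=\|u\nabla\theta_{\mathbf p}\|^2$ and $S=\|\rho^{-1}\partial_\varphi u\|^2$.

**Lemma 3.** *Let $u\in\mathcal N(U,L)$ and $H(u)\le CL$. Then $\Gamma=O(\varepsilon^2)$ and*

$$
e_0=E-\frac1{4L^2}+O(\varepsilon^3),\qquad e_1=E+\frac3{4L^2}-\Gamma+O(\varepsilon^3). \tag{17}
$$

*With $\|f\|=\|\mathbf a\|=1$ and suitable signs,*

$$
\|f-p\|_1+\|\mathbf a-\mathbf p\|_1+\|\nabla(\theta-\theta_{\mathbf p})\|=O(\varepsilon^{3/2}). \tag{18}
$$

*Furthermore,*

$$
\Gamma\le\frac4{n^2}\max(\rho^2p^2)\,S. \tag{19}
$$

*Proof.* By (14), $\|\tilde w\|_T\le C\varepsilon$. Then (16) gives $\|\omega\nabla\theta_{\mathbf p}\|\le C\varepsilon$. Since $\tilde w$ is bounded, Hölder's inequality and the planar embedding $H^1\subset L^4$ also give

$$
\|\tilde w\bar Y\|_T\le C\varepsilon^{1/2}\|Y\|_1. \tag{20}
$$

The numbers $e_0-E$ and $e_1-E$ are the minima, on the unit sphere, of the forms

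$$
Q_0(X)=\|\nabla X\|^2+\langle(w-E)X,X\rangle,\qquad Q_1(X)=Q_0(X)-\|u\nabla\theta_X\|^2,
$$

taken on symmetric scalars and on symmetric divergence-free fields, respectively.

If $Y$ is orthogonal to $p$, or to $\mathbf p$, then $Q_i(Y)\ge c\|Y\|_1^2$. To see this, replace $w$ by $\bar w$ in $Q_0$, at a cost $C\eta\|Y\|^2$. Then localize with a partition of unity that varies only in $L/4<|y|<L/2$, at a cost $C\varepsilon^2\|Y\|^2$. Inside $T$, the planar spectral gap controls $\bar Y$ and (14) controls $\tilde Y$. On the outer piece, $\bar w-E\ge v^2-1-C\eta$. Finally, (14) and (16) give $\|\nabla\theta_Y\|\le C(\eta+\varepsilon)\|Y\|_1$, so the extra term in $Q_1$ is absorbed.

By (14) and (15), the mixed terms $Q_0(p,Y)$ and $Q_0(\mathbf p,Y)$ are $O(\varepsilon^2)\|Y\|_1$. The additional mixed term in $Q_1$ is, up to sign,

$$
\langle w\nabla\theta_{\mathbf p},Y\rangle=\langle\nabla\theta_{\mathbf p},\tilde w\bar Y+w\tilde Y\rangle=O(\varepsilon^{3/2})\|Y\|_1.
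$$

Here we used (14) and (20) in $T$, and the fact that $\nabla\theta_{\mathbf p}$ is negligible outside $T$.

For a unit vector $X=c'\mathbf p+Y$, it follows that

$$
Q_1(X)-Q_1(\mathbf p)\ge\tfrac c2\|Y\|_1^2-C\varepsilon^{3/2}\|Y\|_1.
$$

The same holds for $Q_0$ and $p$. Evaluating $Q_0(p)$ and $Q_1(\mathbf p)$ with (15) proves (17) and (18).

For (19), keep only the azimuthal component of $\mathbf p-\nabla\theta$ and apply the Cauchy-Schwarz inequality on each circle. This gives

$$
\Gamma=\|u\mathbf p\|^2-\min_\theta\|u(\mathbf p-\nabla\theta)\|^2\le\Big\langle p^2,\ \overline{u^2}-\big(\overline{u^{-2}}\big)^{-1}\Big\rangle.
$$

The inequality of Refs. [12,13] states that a positive function of period $2\pi/n$ obeys

$$
\overline{u^2}-\big(\overline{u^{-2}}\big)^{-1}\le\frac4{n^2}\,\overline{(\partial_\varphi u)^2}.
$$

It follows from Wirtinger's inequality for the antiperiodic function $ue^{i\gamma}$, where $\partial_\varphi\gamma=nu^{-2}/(2\overline{u^{-2}})$. This proves (19). ∎

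### C. Variational approach

Fix $K$ with $4K\ell_-\kappa_->1$. On $\mathcal N_n$ we minimize

$$
\mathcal F(u)=\frac{\varepsilon}{2\pi}H(u)+Kn\left[(e_1(u)-1)_++(1-e_0(u))_+\right]. \tag{21}
$$

A minimizer $u_n\in\mathcal N(U_n,L_n)$ exists, by the compactness of $\mathcal M$ and the semicontinuity just proved. We often omit the index $n$ on $u$ and $L$.

**Lemma 4.** *Every sequence of minimizers with $n\to\infty$ has a subsequence with the following properties. The $U_n$ converge uniformly to some $U_\infty\in\mathcal M$. There is a minimizing pair $(U,\ell)$ for (10) such that $\varepsilon L\to\ell$, $P\to\psi_U$ uniformly, and*

$$
\|u-U^L\|+\|\nabla_y(u-U^L)\|\to0. \tag{22}
$$

*With $\kappa=\kappa(U)$,*

$$
S\to\frac1{4\ell^4\kappa},\qquad n\Gamma\to\frac1{\ell^2},\qquad \frac{\varepsilon H(u)}{2\pi}\to c_*. \tag{23}
$$

*Proof. Upper bound.* Take $U\in\mathcal M$ with its optimal $\ell$, and put $L=\ell/\varepsilon$. Consider

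$$
w=(U^L)^2+t\chi_0(y)+\varepsilon k(y)\cos n\varphi .
$$

Here $k$ and $\chi_0\ge0$ are nonzero, smooth, and compactly supported. For type B they are even in $z$. The planar eigenvalue is strictly increasing in $t$. By (17) and continuity, we can therefore choose $t=t_n\to0$ with $e_0=1$. Direct computation gives

$$
\frac{\varepsilon H(u)}{2\pi}\to\ell h(U)+\frac1{8\ell}\int\frac{k^2}{U^2}.
$$

In the formula $\Gamma=\max_\theta[2\langle\tilde w\mathbf p,\nabla\theta\rangle-\|u\nabla\theta\|^2]$, insert $\theta=(\ell/n)k\psi_UU^{-2}\sin n\varphi$. This yields

$$
\liminf n\Gamma\ge\frac12\int\frac{k^2\psi_U^2}{U^2}.
$$

If the right side exceeds $\ell^{-2}$, then $e_1<1$ for large $n$, and the penalty in (21) vanishes. By concentrating $k$ near the maximum points of $\psi_U^2$, we achieve this with $\int k^2/U^2$ arbitrarily close to $2/(\ell^2\kappa)$. Hence $\limsup\min\mathcal F\le c_*$.

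*Lower bound.* Minimizers now satisfy $H(u)\le CL$, $e_1\le1+C\varepsilon^2$, and $e_0\ge1-C\varepsilon^2$. By (17), $E\to1$.

Along a subsequence, $U_n\to U_\infty$, $\varepsilon L\to\ell$, and $S\to S_\infty$. By (14) and Rellich's theorem, $u$ converges in $L^2_{\rm loc}(dy\,d\varphi)$ to a function $U(y)$. Extend the functions

$$
(\rho/L)^{1/2}\nabla_yu,\qquad (\rho/L)^{1/2}(u^2-v^2) \tag{24}
$$

by zero to $\rho<0$. They converge weakly in $L^2(\mathbb R^2\times S^1)$ to $\nabla U$ and $U^2-v^2$. The uniform bounds on $P$ give $e(U)=1$, uniform convergence $P\to\psi_U$, and $\kappa\ge\kappa_-$.

The penalty is at least $Kn(e_1-e_0)_+$. Equations (17) and (19) therefore give

$$
c_*\ge\ell h(U)+\ell S_\infty+K\left(\ell^{-2}-4\ell^2\kappa S_\infty\right)_+\ge\ell h(U)+\frac1{4\ell^3\kappa}\ge c_*.
$$

Since $4K\ell\kappa>1$, the middle inequality is strict unless $S_\infty=1/(4\ell^4\kappa)$. All the inequalities must be equalities. Thus $(U,\ell)$ is a minimizer, the penalty tends to zero, and the functions (24) converge strongly. This gives (22) and the limit of $H$. The vanishing of the penalty gives $\liminf n\Gamma\ge\ell^{-2}$, and (19) gives the reverse bound. ∎

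### D. Removal of the pointwise constraint

We must show that the restriction $|u-U_n^L|\le\eta$ can be dropped. We first derive the variational inequality.

Freeze a minimizing pair $(\mathbf a,\theta)$ in the quotient defining $e_1$. This replaces $\mathcal F$ by a majorant that agrees with it at $u$, so $u$ is still a minimizer. The frozen quotient and $e_0$ are differentiable in $u$. Apply the minimax theorem to the one-sided directional derivatives. It gives multipliers $s_0,s_1\in[0,1]$ for the two penalty terms, and

$$
0<s_i<1\quad\text{implies}\quad e_i=1. \tag{25}
$$

Define

$$
\beta_i^2=\frac{Kns_i}{\varepsilon L}\le Cn,\qquad F=\beta_0f,\qquad(\mathbf A,\Theta)=\beta_1(\mathbf a,\theta).
$$

For every $\zeta\in H^1$ with $|u+\zeta-U_n^L|\le\eta$, we then have

$$
\langle\nabla u,\nabla\zeta\rangle+\langle G,\zeta\rangle\ge0,\qquad
G=\left[|\mathbf A-\nabla\Theta|^2-F^2+\lambda(u^2-v^2)\right]u. \tag{26}
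$$

Averaging over the symmetry group shows that $\zeta$ need not be symmetric.

Put $\xi=u-U_n^L$ and $\nu=-\Delta u+G$. We use the Lewy-Stampacchia argument [15]. Test (26) with small multiples of $\pm\chi_0\min\{1,(\eta\mp\xi)/\delta\}$, where $\chi_0\ge0$ is any test function. Discard the nonpositive term containing $|\nabla\xi|^2$, and let $\delta\to0$. The result is

$$
(G-\Delta U_n^L)\,1_{\{\xi=\eta\}}\le\nu\le(G-\Delta U_n^L)\,1_{\{\xi=-\eta\}}. \tag{27}
$$

Thus $\nu$ is locally integrable, $\nu\ge0$ where $\xi<\eta$, and $\nu\le0$ where $\xi>-\eta$.

**Lemma 5.** *Along the subsequence of Lemma 4, $\sup|u-U^L|\to0$.*

*Proof.*

*Step 1: bounds on the potentials.* Test the last equation in (13) with $\omega^2\mathbf a$. By (16),

$$
\|\omega\nabla\theta\|\le C\eta\|\omega\mathbf a\|+C.
$$

Outside $|y|\le R$ we have $w-e_1-\sigma^2\ge(v^2-1)/2$. For small $\eta$ this gives $\|\omega\mathbf a\|_1+\|\omega\nabla\theta\|\le C$. Likewise $\|\omega f\|_1\le C$.

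Hence $\mathbf A$, $F$, their gradients, and $\nabla\Theta$ are negligible in $L^2$ on $|y|\ge L/16$. Local $H^2$ estimates show that $\mathbf A$ and $F$ are pointwise negligible on $|y|\ge L/8$. Together with Lemma 3, they also give

$$
|\mathbf A|\le C\beta_1,\qquad |F|\le C\beta_0,\qquad \|\nabla\Theta\|\le C. \tag{28}
$$

The oscillating part of $\mathbf A$ satisfies

$$
(-\Delta+\bar w-e_1)\tilde{\mathbf A}=(w\nabla\Theta-\tilde w\mathbf A)^\sim,
$$

whose right side has bounded norm. Test with $\tilde{\mathbf A}$, use (14), and then apply the local $H^2$ estimate. Treating $F$ in the same way, we obtain

$$
\|\tilde{\mathbf A}\|+\|\tilde F\|\le C\varepsilon^2,\qquad |\tilde{\mathbf A}|\le C. \tag{29}
$$

*Step 2: the large terms $|\mathbf A|^2$ and $F^2$ cancel.* Averaging (13) gives

$$
(-\Delta+\rho^{-2}+\bar w-e_1)\bar A_\varphi=\overline{\tilde w(\rho^{-1}\partial_\varphi\Theta-\tilde A_\varphi)},\qquad
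(-\Delta+\bar w-e_0)\bar F=-\overline{\tilde w\tilde F}.
$$

On $T$ the right sides are $O(\varepsilon)$ in $L^1(dy)$. Put $D=\chi_L(\rho/L)^{1/2}(\bar A_\varphi-\bar F)$. By (17),

$$
(-\Delta_y+W-E)D=O(\varepsilon)\quad\text{in }L^1(\mathbb R^2)+L^2(\mathbb R^2).
$$

The reduced resolvent is uniformly bounded from $L^2$ to $H^2\subset L^\infty$. By duality it is also bounded from $L^1$ to $L^2$. Therefore

$$
\|\bar A_\varphi-\bar F-\tau p\|\le C\varepsilon,\qquad
\tau=\langle\bar A_\varphi-\bar F,p\rangle=\beta_1-\beta_0+O(\varepsilon^{1/2}). \tag{30}
$$

By (28) and (29), the function $q=|\mathbf A|^2-F^2$ differs from $\tau p(\bar A_\varphi+\bar F)$ by a function of bounded norm.

To bound $\tau$, test (26) with small multiples of $\pm\zeta$, where $\zeta=\chi_0(y)(\eta^2-\xi^2)$. Choose the bump $\chi_0\ge0$ in a region where $|U-U_\infty|<\eta$. Such a region exists because both functions tend to $v$ at infinity.

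Every term other than $\langle q,u\zeta\rangle$ is bounded. The only one needing comment is

$$
\langle\bar A_\varphi\rho^{-1}\partial_\varphi\Theta,u\zeta\rangle=\langle\bar A_\varphi\rho^{-1}\partial_\varphi\Theta,(u\zeta)^\sim\rangle=O(\varepsilon^{-1})\,O(\varepsilon).
$$

Thus $\tau(\beta_0+\beta_1)[\langle p^2,u\zeta\rangle+o(1)]$ is bounded. The bracket has a positive limit by Lemma 4. We conclude that

$$
|\tau|(\beta_0+\beta_1)\le C,\qquad \|q\|\le C. \tag{31}
$$

*Step 3: a local regularity estimate.* Suppose that on a ball of radius $2r\le2$ we have

$$
r(|\mathbf A|+|F|)\le C,\qquad \int|\nabla\Theta|^2\le Cr. \tag{32}
$$

Rescale the ball to radius 2. The De Giorgi-Nash theorem, applied to $\operatorname{div}(w\nabla\Theta)=\operatorname{div}(wr\mathbf A)$, gives a uniform interior Hölder bound for $\Theta$ with some exponent $\vartheta\le1/4$. Caccioppoli's inequality then gives $\int_{B_s}|\nabla\Theta|^2\le Cs^{1+2\vartheta}$ on interior balls of radius $s$.

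By (27) and the $H^2$ bound of Lemma 1, $\int_{B_s}|\Delta u|$ obeys the same bound. The Newton potential of such a density is Hölder continuous. So $u$ also has a uniform Hölder bound on the rescaled unit ball.

*Step 4: the exterior region.* The function $\zeta=(1-\chi_L)^2(v-u)$ is admissible in (26). By Step 1 and the Cauchy-Schwarz inequality, up to a negligible term,

$$
\int(1-\chi_L)^2(u-v)^2\,d^3x\le C\int|\nabla\chi_L|^2(u-v)^2\,d^3x\le\frac CL.
$$

In this region (32) holds with $r=1$. Hence $u\to v$ uniformly on $|y|\ge L/4$.

*Step 5: the ripple is uniformly small.* We claim that

$$
\sup_{|y|\le L/3}(|\tilde u|+|\Theta|)\to0. \tag{33}
$$

The integral of $|\nabla u|^2+|\nabla\Theta|^2$ over one angular period is at most $CL/n\le C\varepsilon$. Hence (32) holds here with $r=\varepsilon$.

Magnify by $1/\varepsilon$ about any sequence of points in this region. The reflection planes, on which $\Theta=0$, remain at bounded distance. By Step 3, a subsequence of $(u,\Theta)$ converges locally uniformly on $\mathbb R^3$. The limits are periodic along the tube and have finite Dirichlet integral per period.

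By (22), the norm of $\nabla_yu$ over any tube of cross-sectional radius $O(\varepsilon)$ tends to zero. The limit of $u$ is therefore independent of the two transverse coordinates. Its Dirichlet integral is finite, so it is constant.

Since $\operatorname{div}\mathbf A=0$, the limit of $\Theta$ is then harmonic. Its Dirichlet integral per period is finite, so it is constant, and it vanishes on the reflection planes. This proves (33).

*Step 6: convergence of the average.* In terms of $\Phi=ue^{i\Theta}$,

$$
-\Delta\Phi+2i\mathbf A\cdot\nabla\Phi+\left[q+\lambda(u^2-v^2)\right]\Phi=\nu e^{i\Theta}.
$$

The large term $\bar A_\varphi\rho^{-1}\partial_\varphi\Phi$ has zero average. Put $Y=\overline{u\cos\Theta}-U_n^L$. Equations (29) and (31) give

$$
-\Delta Y=R_n+\overline{\nu\cos\Theta},\qquad \|R_n\|\le C.
$$

On $|y|\le L/3$, Eq. (33) gives $\cos\Theta>0$ and $|Y-\xi|\le\delta_n$ with $\delta_n\to0$. Where $Y>-\eta+\delta_n$, we have $\nu\le0$ on the whole circle, by (27). Kato's inequality therefore yields

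$$
-\Delta\max\{Y,-\eta+\delta_n\}\le|R_n|.
$$

Similarly, $-\Delta\min\{Y,\eta-\delta_n\}\ge-|R_n|$. Both truncations differ from $Y$ by at most $2\delta_n$. The mean-value inequalities give, for $|y|\le L/4$ and $s\le1$,

$$
\Big|Y(x)-\frac1{|B_s|}\int_{B_s(x)}Y\Big|\le2\delta_n+Cs^{1/2}.
$$

The functions $U_n^L$ and $U^L$ are equicontinuous. By (22), the averages of $|u-U^L|$ over these balls tend uniformly to zero for fixed $s$. Letting $n\to\infty$ and then $s\to0$ proves uniform convergence on $|y|\le L/4$. Step 4 covers the rest of space. ∎

The limit $U$ is a translate of an element of $\mathcal M$. A translation in $y_1$ is absorbed by a bounded change of $L$, which is allowed because $\ell$ is interior to $[\ell_-,\ell_+]$. A translation in $y_2$ occurs only for type A, where it is a symmetry of $\mathcal F$.

After these adjustments, Lemma 5 places the minimizer strictly inside a set $\mathcal N(U,L)$. We apply the preceding arguments with this set. Now $|\xi|<\eta$ everywhere, so $\nu=0$ and Eq. (5) holds exactly.

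### E. *P*-ball with a nonzero total angular momentum

It remains to show that $e_0=e_1=1$ and to compute $J$. Test (5) with $\tilde w/u$:

$$
\langle\nabla u,\nabla(\tilde w/u)\rangle+\lambda\|\tilde w\|^2+\beta_1^2\langle\tilde w,|\mathbf a-\nabla\theta|^2\rangle-\beta_0^2\langle\tilde w,f^2\rangle=0.
$$

By (22) and Lemma 5, the quantities $\sup|\tilde w|$, $\|\tilde w\|$, and $\|\nabla_y\tilde w\|$ tend to zero. The first two terms thus add up to $2S+o(1)$.

For the other two terms, use (18) and the identities $\langle\tilde w,p^2\rangle=0$ and $\langle\tilde w\mathbf p,\nabla\theta_{\mathbf p}\rangle=\Gamma$. They give

$$
\langle\tilde w,|\mathbf a-\nabla\theta|^2\rangle=-2\Gamma+o(\varepsilon^2),\qquad \langle\tilde w,f^2\rangle=o(\varepsilon^2).
$$

Hence $\beta_1^2\Gamma=S+o(1)$. Equation (23) determines $\beta_1$, and (30) and (31) then give $\beta_1-\beta_0\to0$. Therefore

$$
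\frac{\beta_i^2}{n}\to\frac1{4\ell^2\kappa},\qquad s_i\to\frac1{4K\ell\kappa}\in(0,1),\qquad i=0,1. \tag{34}
$$

By (25), $e_0=e_1=1$ for large $n$. So $(F,\mathbf A,u,\Theta)$ solves (3)–(5).

In the variables $(F,\mathbf A,\Phi)$ this is a semilinear elliptic system, linear in the first derivatives. The fields are bounded, so elliptic regularity makes them smooth. The function $F$ decays exponentially, because $u^2\ge m>1$ outside a compact set.

The rotational symmetry forces $\mathbf J=J\mathbf e_z$. From (8) and (18),

$$
J=4\pi L\beta_0\beta_1\left[\langle p,\rho^{-1}\partial_\rho(\rho p)\rangle+O(\varepsilon^{3/2})\right].
$$

Integration by parts gives

$$
\langle p,\rho^{-1}\partial_\rho(\rho p)\rangle=\frac1{2L}\int p^2\,dy=\frac{1+o(1)}{2L},
$$

and this dominates the error term. Using (6), (11), (23), and (34), we find

$$
J=\frac{\pi n}{2\ell^2\kappa}(1+o(1)),\qquad M=\frac{\pi\sqrt n}{\ell^3\kappa}(1+o(1)),\qquad L=\ell\sqrt n\,(1+o(1)).
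$$

These relations imply (9).

Every sequence of minimizers has a subsequence for which these conclusions hold. Hence the minimizers give solutions for all sufficiently large $n$, and (9) holds along the whole sequence. This proves part (A).

### F. *P*-ball with angular momentum and a flux of electric field

Under the assumptions of part (B), Lemma 2 supplies the hypothesis of Lemma 1. Sections V A–V E then apply in the odd class and give solutions satisfying (9).

The potential $F$ is positive for $z>0$ and vanishes at $z=0$. By Hopf's lemma, $\partial_zF>0$ on the whole plane $z=0$. Since $F$ and $\nabla F$ decay exponentially,

$$
0<\int_{z=0}\partial_zF\;\rho\,d\rho\,d\varphi<\infty .
$$

This proves part (B). ∎

Both $F$ and $B_z$ are odd in $z$ for these solutions, so the two half-spaces contribute equally to (8). In the type B configurations of Ref. [7], $B_z$ is even and the two contributions cancel.

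## VI. Discussion and conclusions

We have proved that static *P*-balls with nonzero conserved angular momentum exist in SU(2) Higgs-Proca theory, without unequal masses or external charges. The solutions have the following features.

(a) They are not axially symmetric. By (11) and (23), the ripple carries asymptotically one quarter of the mass, although its amplitude tends to zero. There is thus no conflict with the numerical finding of Ref. [7] at equal masses, which concerns axially symmetric fields.

(b) Their angular momentum is unbounded at fixed couplings and follows a Regge-type law $J\asymp M^2$. Along any subsequence with limiting cross section $U$, one has $J/M^2\to3/[8\pi h(U)]$.

(c) They resemble vortons [2,3] in shape, but no field depends on time. They differ from spinning sphalerons [5] in having no Coulomb field.

(d) Like the configurations of Ref. [7], they lie in an Abelian sector while solving the full SU(2) equations.

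The proof gives no explicit lower threshold for $n$. The type B family is established only where $\mathcal P_B<16\mathcal P_A$, which we have verified in the range stated in the theorem. We make no claim of stability. With the sign of the mass term in (1), taken from Ref. [7], the vector component along the Higgs vacuum direction is tachyonic already in the vacuum.
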